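\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Match}{Match}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Counting Forests in Unit Interval Graphs\\ and Bipartite Permutation Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that counting forests is \#P-complete on unit interval graphs. This answers a question of Gebauer and Okamoto [CATS'07], which was also open for general interval graphs. More precisely, for every algebraic number $x$, evaluating the Tutte polynomial $T(G;x,1)$ on simple unit interval graphs is
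\begin{itemize}
\item possible in polynomial time if $x=1$,
\item \#P-hard if $x\neq 1$,
\end{itemize}
and the same holds on bipartite permutation graphs.

Our reduction replaces vertices by large classes of twins and recovers one coefficient of the asymptotic expansion of the number of forests. After normalization this coefficient is a rational function of the relative class sizes, so we can also evaluate it when some sizes are negative. Classes of opposite size then let us route the edges of an arbitrary graph through a unit interval graph.
\end{abstract}

\section{Introduction}

We consider the problem of counting the forests of a graph, that is, its acyclic edge sets. Their number is the value of the Tutte polynomial $T(G;x,y)$ at $(2,1)$. The other points of the line $y=1$ count forests with a weight for each component. The point $(1,1)$ counts the spanning trees of a connected graph, and Kirchhoff's theorem computes it in polynomial time.

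Jaeger, Vertigan and Welsh~\cite{JVW} proved that all remaining points of this line are \#P-hard, and Vertigan and Welsh~\cite{VW} extended this to planar bipartite graphs. On the algorithmic side, the Tutte polynomial can be computed in polynomial time on graphs of bounded treewidth~\cite{Andrzejak,Noble} and in subexponential time on graphs of bounded clique-width~\cite{GHN}.

Gebauer and Okamoto~\cite{GO} studied forest counting on further graph classes. They showed that it is \#P-complete on chordal graphs, and they gave an $O^*(1.9706^{|E|})$ time algorithm for the subclass of \emph{unit interval graphs}. They left open whether the problem is hard on unit interval graphs, or even on interval graphs. Unit interval graphs are a natural test case, since Lozin~\cite{Lozin} showed that they form a minimal hereditary class of unbounded clique-width. He showed the same for \emph{bipartite permutation graphs}.

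The usual reductions do not apply to these classes. Thickening an edge gives a multigraph, and neither class is closed under subdividing edges or attaching gadgets. The closest earlier result that we know of is by Liu and Meng~\cite{LiuMeng}, who recently proved that counting perfect matchings is \#P-complete on unit interval graphs. Our proof does not use their result.

\subsection{Our contributions}

We determine the complexity of the whole line $y=1$ on both classes. All graphs in this paper are simple and unweighted, and hardness refers to polynomial-time Turing reductions.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be the class of unit interval graphs or the class of bipartite permutation graphs, and let $x\in\mathbb C$ be a fixed algebraic number.
\begin{enumerate}
\item If $x=1$, then $T(G;x,1)$ can be computed in polynomial time.
\item If $x\neq1$, then computing $T(G;x,1)$ for $G\in\mathcal C$ is \#P-hard.
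\end{enumerate}
In particular, counting forests is \#P-complete on $\mathcal C$.
\end{theorem}

Case~1 is Kirchhoff's theorem, and our contribution is Case~2. The hardness carries over to all larger classes, such as interval, strongly chordal, permutation and chordal bipartite graphs.

\subparagraph*{Techniques}
Both classes are closed under replacing a vertex by a class of twins, which are adjacent in the first case and non-adjacent in the second. Cloning vertices and interpolating is a familiar way to prove hardness, see for example~\cite{BH}. However, the number of forests is not a polynomial in the sizes of the classes, so we cannot interpolate it directly.

We therefore let the classes grow linearly with a parameter $N$, while a few vertices, called \emph{sites}, stay single. A determinant formula going back to Liu and Chow~\cite{LiuChow} gives an asymptotic expansion of the forest count in powers of $1/N$. We bound its error terms well enough to recover a coefficient to exponential precision from polynomially many oracle calls. Up to an explicit factor, this coefficient is a rational function of the growth rates. Interpolation now gives access to \emph{negative} growth rates.

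Two classes with opposite rates cancel, except in their effect on the vertices placed between them. On a site they act as an elementary linear map. By nesting such pairs we can make a site behave as if it were attached to a distant part of the graph. We use two adjacent sites for every edge of an input graph $H$ and route them to its two endpoints. The coefficient then becomes a weighted count of the matchings of $H$.

\subsection{Organization}
Section~\ref{sec:prel} fixes the notation and recalls the determinant formula. In Section~\ref{sec:signed} we define the coefficient and compute it with an oracle (Theorem~\ref{thm:oracle}). Section~\ref{sec:balanced} gives a closed form for it at special rates (Theorem~\ref{thm:balanced}). In Section~\ref{sec:encode} we encode matchings in this closed form (Theorem~\ref{thm:encode}) and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

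We write $[m]=\{1,\dots,m\}$ and $\mathbb N=\{0,1,\dots\}$. The principal submatrix of $X$ with index set $J$ is $X[J]$, and the empty matrix has determinant $1$. For a vector $\mu$ over $\mathbb N$ we use the multi-index notation $|\mu|$, $\mu!$ and $\xi^\mu$. The coefficient of $\eps^j$ in a power series $h$ is $[\eps^j]h$.

\subparagraph*{Computational model}
We fix an algebraic number $x\ne1$ and put $\lambda=x-1$. Running times count bit operations, and the oracle returns exact elements of $\mathbb Q(\lambda)$. To \emph{approximate} a number means to compute it with additive error at most $2^{-\tau}$, where $\tau$ is part of the input and is given in unary.

\subparagraph*{Interpolation}
We will interpolate from approximate values. The following bound is immediate from Lagrange's formula.

\begin{lemma}\label{lem:interp}
Suppose that a polynomial of degree at most $d$ is known with error at most $\eta$ at $d+1$ distinct integers, all within distance $D\ge1$ of $z\in\mathbb C$. Then interpolation gives its value at $z$ with error at most $(d+1)D^d\eta$.
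\end{lemma}

Thus only polynomially many bits are lost when $d$ and $D$ are polynomially bounded.

\subsection{The Tutte polynomial on the line $y=1$}

For a graph $G=(V,E)$ and $F\subseteq E$, let $k(F)$ be the number of components of $(V,F)$. Then $T(G;x,1)=\sum_F\lambda^{k(F)-k(E)}$, where $F$ ranges over the forests of $G$. As $\lambda\neq0$, computing this is equivalent to computing
\[
Z(G)=\sum_{F\text{ forest}}\lambda^{k(F)-1}.
\]
The next identity is a generating function form of the formula of Liu and Chow~\cite{LiuChow}, and its proof follows the idea of Myrvold~\cite{Myrvold}. A related identity is used in~\cite{BBC}.

\begin{lemma}\label{lem:liuchow}
Let $L$ be the Laplacian of $G$ and let $r\in V$. Then
\[
Z(G)=\sum_{M\text{ matching of }G-r}(-\lambda)^{|M|}\det\,(\lambda I+L)\big[V\setminus(\{r\}\cup V(M))\big].
\]
\end{lemma}
\begin{proof}
By the all minors matrix tree theorem~\cite{Chaiken}, $\det L[V\setminus J]$ counts the spanning forests in which every tree contains exactly one vertex of $J$. Moreover,
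\[
\det(\lambda I+L)[V\setminus J]=\sum_{J'\subseteq V\setminus J}\lambda^{|J'|}\det L[V\setminus(J\cup J')].
\]
So the right-hand side of the lemma counts triples $(M,J',F')$ with weight $(-\lambda)^{|M|}\lambda^{|J'|}$, where every tree of the forest $F'$ contains exactly one vertex of $\{r\}\cup V(M)\cup J'$. Setting $F=F'\cup M$ identifies these triples with the forests $F$ in which every tree avoiding $r$ carries exactly one mark. The mark is a vertex, with weight $\lambda$, or an edge, with weight $-\lambda$. A tree has one more vertex than it has edges, so its marks have total weight $\lambda$.
\end{proof}

\subsection{Graphs from words}

We treat both classes together, using a parameter $\sigma\in\{0,1\}$ that stays fixed from now on. Let $e_1,\dots,e_m$ be the standard basis of $\mathbb Q^m$. Define a bilinear form $b$ by
\[
b(e_j,e_j)=\sigma,\qquad b(e_j,e_{j+1})=1,\qquad b(e_j,e_{j'})=0\quad\text{for } j'\notin\{j,j+1\}.
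\]
A \emph{word} $W$ is a sequence $c(1),\dots,c(\ell)$ of elements of $[m]$. We call $c(p)$ the \emph{column} of the position $p$. The word defines a symmetric $0/1$ matrix $A$ by
\[
A_{pq}=A_{qp}=b(e_{c(p)},e_{c(q)})\qquad\text{for }p\ge q.
\]
The graph $G_W$ has the positions as its vertices, and $p\neq q$ are adjacent if $A_{pq}=1$. In other words, every column is a clique (if $\sigma=1$) or an independent set (if $\sigma=0$), and a position in column $j$ is adjacent to all earlier positions in column $j+1$. This description of our two classes is well known, see~\cite{Lozin}. We need only one direction.

\begin{lemma}\label{lem:classes}
If $\sigma=1$, then $G_W$ is a unit interval graph. If $\sigma=0$, then $G_W$ is a bipartite permutation graph.
\end{lemma}
\begin{proof}
For $\sigma=1$, place $p$ at the point $c(p)+p/(\ell+1)$ of the real line. Two positions are adjacent exactly when their points have distance less than $1$.

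For $\sigma=0$, the parity of the column gives a bipartition. Group the columns into blocks in two ways, as $\{1,2\},\{3,4\},\dots$ and as $\{1\},\{2,3\},\dots$. Each grouping gives a linear order, in which we sort first by block and then by position. The two orders disagree on a pair $p,q$ with $c(p)\le c(q)$ exactly when $c(q)=c(p)+1$ and $q<p$. These pairs are the edges, so $G_W$ is a permutation graph.
\end{proof}

Replacing a position by several consecutive copies gives another word, in whose graph the copies are twins. All our oracle queries are graphs of this form.

\section{Simulating negative multiplicities}\label{sec:signed}

This section introduces the coefficient $R(\alpha,\beta)$ on which the reduction is based. We first describe its arguments.

A \emph{template} is a word of length $\ell$ whose positions are partitioned into a nonempty set $B$ of \emph{bulk positions}, a set $S$ of $s$ \emph{sites}, and one \emph{root} $r$. We extend vectors in $\mathbb C^B$ by zero to all positions. For $\alpha,\beta\in\mathbb C^B$ and any position $p$, put
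\begin{equation}\label{eq:deltazeta}
\delta_p=(A\alpha)_p,\qquad \zeta_p=\lambda+(A\beta)_p+\sum_{q\notin B}A_{pq}.
\end{equation}
We call $\alpha_a$ the \emph{rate} of $a\in B$. The vector $\alpha$ is \emph{admissible} if $\alpha_a\ne0$ and $\delta_a\neq0$ for all $a\in B$. In that case we define $\gamma\in\mathbb C^B$ by $\gamma_a=\alpha_a/\delta_a$.

Definition~\ref{def:R} assigns a number $R(\alpha,\beta)$ to every admissible $\alpha$ and every $\beta$. Our goal is the following theorem.

\begin{theorem}\label{thm:oracle}
Fix $\beta_0\in\mathbb Q(\lambda)$. Given a template, an admissible $\alpha\in\{-3,\dots,3\}^B$ and $\beta\in\{0,\beta_0\}^B$, we can approximate $R(\alpha,\beta)$ in polynomial time with an oracle for $Z$ on graphs of words.
\end{theorem}

\subsection{An exact formula}

For $U\subseteq S$ we define numbers $w_{U,\mu}$ as the Taylor coefficients of the entire function
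\begin{equation}\label{eq:P}
P_U(\xi)=\sum_{\mu\in\mathbb N^B}w_{U,\mu}\,\xi^\mu
=e^{-\lambda\xi^{\top}A\xi/2}\sum_{M}(-\lambda)^{|M|}\prod_{i\in U\setminus V(M)}\big(-\lambda(A\xi)_i\big)
\end{equation}
of $\xi\in\mathbb C^B$, where $M$ ranges over the matchings of $G_W[U]$. With $S'=S\setminus U$, we also define
\[
D_U(g,z)=\det\begin{pmatrix}I-\diag(g)A_{BB}&-\diag(g)A_{BS'}\\ -A_{S'B}&\diag(z_i)_{i\in S'}-A_{S'S'}\end{pmatrix}
\]
for $g\in\mathbb C^B$ and $z\in\mathbb C^S$. This polynomial has degree at most one in each variable. Finally, for admissible $\alpha$, let
\begin{align*}
g_{a,k}(\eps)&=\frac{\alpha_a+\eps(\beta_a-k)}{\delta_a+\eps\zeta_a},\\
h_{U,\mu}(\eps)&=\Big(\prod_{a\in B}\prod_{k=0}^{\mu_a-1}g_{a,k}(\eps)\Big)\cdot
\eps^sD_U\Big(\big(g_{a,\mu_a}(\eps)\big)_{a\in B},\ \big(\delta_i/\eps+\zeta_i\big)_{i\in S}\Big).
\end{align*}
The factor $\eps^s$ makes $h_{U,\mu}$ analytic at $\eps=0$.

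\begin{definition}\label{def:R}
For admissible $\alpha$ and any $\beta\in\mathbb C^B$, let
\[
R(\alpha,\beta)=e^{\lambda\gamma^{\top}A\gamma/2}\sum_{U\subseteq S}\ \sum_{\mu\in\mathbb N^B}w_{U,\mu}\,[\eps^{s+1}]h_{U,\mu}.
\]
\end{definition}

Lemma~\ref{lem:rational} will show that the series converges. We first relate its terms to forests. Call $(\alpha,\beta)$ \emph{realizable} if $\alpha$ is admissible, its entries are positive integers, and $\beta\in\mathbb N^B$. For such a pair and an integer $N\geq1$, let $G_N$ be the graph obtained by replacing every $a\in B$ by $n_a=N\alpha_a+\beta_a$ consecutive copies. For every position $p$ put $z_p=N\delta_p+\zeta_p$.

\begin{lemma}\label{lem:exact}
If $(\alpha,\beta)$ is realizable and $z_a\neq0$ for all $a\in B$, then
\[
\Phi(N):=N^{-s}Z(G_N)\prod_{a\in B}z_a^{-n_a}=\sum_{U,\mu}w_{U,\mu}\,h_{U,\mu}(1/N).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:liuchow} to $G_N$ and $r$. A matching $M$ of $G_N-r$ has \emph{type} $(U,\mu)$ if it covers exactly the sites in $U$ and exactly $\mu_a$ copies of each $a\in B$. Its weight is $(-\lambda)^{|M|}$.

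A matching consists of edges between two bulk copies, edges between two sites, and edges between a site and a bulk copy. These correspond to the three factors in~\eqref{eq:P}. By the exponential formula, the perfect matchings of a fixed vertex set of type $(U,\mu)$ have total weight $\mu!\,w_{U,\mu}$. Hence all matchings of this type together have weight
\begin{equation}\label{eq:type}
w_{U,\mu}\prod_{a\in B}\prod_{k=0}^{\mu_a-1}(n_a-k).
\end{equation}
If $\mu_a>n_a$ for some $a$, then this weight and $h_{U,\mu}(1/N)$ both vanish.

Otherwise we compute the corresponding minor. If $v$ is a copy of $p$ and $v'$ is a copy of $q$, then the $(v,v')$ entry of $\lambda I+L$ is $z_p-A_{pp}$ for $v=v'$, and $-A_{pq}$ for $v\ne v'$. So the submatrix on the uncovered vertices of $G_N-r$ equals $\Gamma-\Pi A'\Pi^{\top}$, where
\begin{itemize}
\item $\Gamma$ is diagonal, with entry $z_a$ on the copies of $a\in B$ and entry $1$ on the sites,
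\item $\Pi$ is the $0/1$ matrix that assigns to each vertex its position in $B\cup S'$,
\item $A'$ is $A[B\cup S']$ with $1-z_i$ added to the diagonal entry of each site $i$.
\end{itemize}
By Sylvester's identity its determinant is $\det\Gamma\cdot\det(I-\Pi^{\top}\Gamma^{-1}\Pi A')$. The matrix $\Pi^{\top}\Gamma^{-1}\Pi$ is diagonal, with entries $(n_a-\mu_a)/z_a$ on $B$ and $1$ on $S'$. The minor is therefore
\[
\prod_{a\in B}z_a^{n_a-\mu_a}\cdot D_U\Big(\big((n_a-\mu_a)/z_a\big)_{a\in B},(z_i)_{i\in S}\Big).
\]
Multiply this by~\eqref{eq:type} and use $g_{a,k}(1/N)=(n_a-k)/z_a$.
\end{proof}

\subsection{Rationality}

The exponential factor in Definition~\ref{def:R} is chosen so that the following holds.

\begin{lemma}\label{lem:rational}
The series in Definition~\ref{def:R} converges absolutely. There is a polynomial $\widetilde R$ of degree at most $54\ell^2$ such that
\[
\widetilde R(\alpha,\beta)=R(\alpha,\beta)\prod_{a\in B}(\alpha_a\delta_a)^{18\ell}
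\]
for all admissible $\alpha$ and all $\beta$.
\end{lemma}
\begin{proof}
We work with polynomials in the symbols $\mu_a,\alpha_a,\beta_a,\alpha_a^{-1},\delta_a^{-1}$ for $a\in B$, and give each symbol degree one. Then $\delta_p$ and $\zeta_p$ have degree at most one, and $\gamma_a$ has degree two. Taking logarithms shows that the first factor of $h_{U,\mu}$ equals
\[
\gamma^\mu\exp\Bigg(\sum_{j\ge1}\frac{(-1)^{j-1}\eps^j}{j}\sum_{a\in B}\Big(\alpha_a^{-j}\sum_{k=0}^{\mu_a-1}(\beta_a-k)^j-\mu_a\zeta_a^j\delta_a^{-j}\Big)\Bigg).
\]
The sum over $k$ is a polynomial of degree $j+1$ in $\mu_a$ and $\beta_a$. So the coefficient of $\eps^j$ in the exponent has degree at most $2j+1\le3j$. Hence the coefficient of $\eps^j$ in the exponential also has degree at most $3j$.

The coefficient of $\eps^j$ in $g_{a,\mu_a}$ has degree at most $2+2j$. Thus the coefficient of $\eps^j$ in the second factor of $h_{U,\mu}$ has degree at most $2|B|+s+2j$. Together,
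\[
[\eps^{s+1}]h_{U,\mu}=\gamma^\mu\pi_U
\]
for a polynomial $\pi_U$ in our symbols, of degree at most $2|B|+s+3(s+1)\le4\ell$.

Since $P_U$ is entire, $\sum_\mu w_{U,\mu}\gamma^\mu\pi_U$ converges absolutely. We obtain its value by replacing each $\mu_a$ in $\pi_U$ by the operator $\xi_a\,\partial/\partial\xi_a$, applying the result to $P_U$, and setting $\xi=\gamma$. Applying $k$ of these operators to $P_U$ gives $e^{-\lambda\xi^{\top}A\xi/2}$ times a polynomial of degree at most $s+2k$ in $\xi$. The exponential cancels against the one in Definition~\ref{def:R}. Therefore $R$ is a polynomial in $\alpha_a,\beta_a,\alpha_a^{-1},\delta_a^{-1}$ of degree at most
\[
\max_{0\le k\le4\ell}\big(4\ell-k+2(s+2k)\big)\le18\ell.
\]
Clearing the denominators gives degree at most $18\ell+36\ell|B|\le54\ell^2$.
\end{proof}

\subsection{Extracting the coefficient}

We do not need the expansion of $\Phi(N)$ in powers of $1/N$ to converge. It is enough that its error terms grow no faster than a factorial.

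Let $(\alpha,\beta)$ be realizable. Let $C\ge2$ be an integer that bounds $\ell$, $|\lambda|$ and all of the numbers $\alpha_a$, $\beta_a$, $\delta_p$ and $|\zeta_p|$. Put $f_j=\sum_{U,\mu}w_{U,\mu}[\eps^j]h_{U,\mu}$.

\begin{lemma}\label{lem:error}
The series $f_j$ converge absolutely. For all integers $N\ge2C$ and $K\ge1$,
\[
\Big|\Phi(N)-\sum_{j<K}f_jN^{-j}\Big|\le e^{42C^5}\Big(\frac{8CK}{N}\Big)^K.
\]
\end{lemma}
\begin{proof}
For $a\in B$ the number $\delta_a$ is a positive integer. Hence $|\delta_a+\eps\zeta_a|\ge1/2$ whenever $|\eps|\le1/(2C)$. In particular $z_a\ne0$, and Lemma~\ref{lem:exact} applies.

Fix $U$ and $\mu$, write $h=h_{U,\mu}$, and put
\[
\rho=\frac1{2C(1+|\mu|)},\qquad\Theta_\mu=(4C^2)^C(3C)^{|\mu|}.
\]
We claim that $|h(\eps)|\le\Theta_\mu$, both for $|\eps|\le\rho$ and for $\eps=1/N$. In the second case we may assume $\mu_a\le n_a$ for all $a$, as otherwise $h(1/N)=0$. In either case, for $0\le k\le\mu_a$ the numerator of $g_{a,k}(\eps)$ has absolute value at most $C+1/2$, so $|g_{a,k}(\eps)|\le3C$. After multiplying each site row by $\eps$, all entries of the matrix defining $D_U$ have absolute value at most $4C$. This matrix has at most $C$ rows, so $|\eps^sD_U|\le(4C^2)^C$. The claim follows.

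Put $t=1/(N\rho)$. The function $h$ is analytic on the disc $|\eps|\le\rho$, so Cauchy's estimate gives $|[\eps^j]h|\,N^{-j}\le\Theta_\mu t^j$. We deduce that
\begin{equation}\label{eq:remainder}
\Big|h(1/N)-\sum_{j<K}N^{-j}[\eps^j]h\Big|\le(K+1)\,\Theta_\mu\,(2t)^K.
\end{equation}
Indeed, for $t\le1/2$ the tail of the Taylor series is at most $2\Theta_\mu t^K$. For $t>1/2$, each of the $K+1$ terms on the left is at most $\Theta_\mu(2t)^K$ in absolute value. Note also that
\[
(2t)^K=(4C/N)^K(1+|\mu|)^K\le(4C/N)^K\,K!\,e^{1+|\mu|}.
\]

It remains to sum over $U$ and $\mu$. Replacing $-\lambda$ by $|\lambda|$ in~\eqref{eq:P} and setting all $\xi_a=9C$ gives $\sum_\mu|w_{U,\mu}|(9C)^{|\mu|}\le e^{41C^5}(10C^3)^C$. Since $3e<9$ and $C\geq2$,
\[
\sum_{U,\mu}|w_{U,\mu}|\,\Theta_\mu\,e^{1+|\mu|}\le e\,(80C^5)^C\,e^{41C^5}\le e^{42C^5}.
\]
With Cauchy's estimate, this shows that each $f_j$ converges absolutely. With~\eqref{eq:remainder} and $(K+1)!\le(2K)^K$, it gives the stated bound.
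\end{proof}

The next step is a form of Richardson extrapolation.

\begin{lemma}\label{lem:extract}
For realizable $(\alpha,\beta)$, we can approximate $\widetilde R(\alpha,\beta)$ in time polynomial in $C$ and $\tau$ with an oracle for $Z$ on graphs of words.
\end{lemma}
\begin{proof}
Let $K>s+1$ and $N_0=32CK^3$. Using the oracle, compute $\Phi(jN_0)$ exactly for all $j\in[K]$. Let $\varphi(\eps)$ be the polynomial of degree less than $K$ with $\varphi(1/(jN_0))=\Phi(jN_0)$ for these $j$. By Lemma~\ref{lem:error}, it differs from $\sum_{k<K}f_k\eps^k$ by at most $e^{42C^5}(8CK/N_0)^K$ at each of the $K$ nodes.

The Lagrange basis polynomials of these nodes are
\[
\prod_{k\in[K]\setminus\{j\}}\frac{N_0\eps-1/k}{1/j-1/k}.
\]
As $|1/j-1/k|\ge K^{-2}$, the coefficient of $\eps^{s+1}$ in each of them has absolute value at most $N_0^{s+1}(2K^2)^K$. Hence
\[
\big|[\eps^{s+1}]\varphi-f_{s+1}\big|\le K\,(32CK^3)^{s+1}\,e^{42C^5}\,2^{-K}.
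\]
So $K$ polynomial in $C$ and $\tau$ suffices to approximate $f_{s+1}$, and then all queried graphs have polynomial size. Finally, $\widetilde R(\alpha,\beta)$ is $f_{s+1}$ times $e^{\lambda\gamma^{\top}A\gamma/2}\prod_a(\alpha_a\delta_a)^{18\ell}$. This factor has absolute value at most $2^{C^{O(1)}}$ and can be approximated in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Write $\beta=\beta_0\chi$ with $\chi\in\{0,1\}^B$, and let $\mathbf 1$ be the all-ones vector on $B$. The polynomial
\[
(t_1,t_2)\mapsto\widetilde R(\alpha+t_1\mathbf1,\ t_2\chi)
\]
has degree at most $d=54\ell^2$. Since $\alpha$ is admissible, every row of the $0/1$ matrix $A_{BB}$ is nonzero. Thus every positive vector is admissible. So for $t_1\in\{4,\dots,d+4\}$ and $t_2\in\{0,\dots,d\}$ the pair $(\alpha+t_1\mathbf 1,t_2\chi)$ is realizable, and we can take $C$ polynomial in $\ell$.

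We approximate the polynomial on this grid by Lemma~\ref{lem:extract}. Applying Lemma~\ref{lem:interp} once for each variable, we approximate its value $\widetilde R(\alpha,\beta)$ at $(0,\beta_0)$. We then divide by the nonzero integer $\prod_a(\alpha_a\delta_a)^{18\ell}$.
\end{proof}

\section{Balanced rates}\label{sec:balanced}

We call an admissible $\alpha$ \emph{balanced} if $\delta_i=0$ for every site $i$. Informally, the degrees of the sites then stay bounded as $N$ grows. For a site with bulk neighbours this requires negative rates. In this section we show that $R$ has a simple form at balanced rates.

\begin{theorem}\label{thm:balanced}
Let $\alpha$ be balanced, let $\beta\in\mathbb C^B$ and let $o\in B$. Define $Y=\diag(d)-A[B\cup S]$, where
\[
d_a=1/\gamma_a\quad(a\in B),\qquad d_i=\zeta_i-\lambda(A\gamma)_i\quad(i\in S).
\]
Then
\[
R(\alpha,\beta)=\frac{\delta_r}{\alpha_o^2}\prod_{a\in B}\gamma_a\sum_{M\text{ matching of }G_W[S]}(-\lambda)^{|M|}\det Y\big[(B\cup S)\setminus(\{o\}\cup V(M))\big].
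\]
\end{theorem}
\begin{proof}
For $U\subseteq S$, let $X_{U,\mu}(\eps)$ be the matrix $-A[B\cup(S\setminus U)]$ with $1/g_{a,\mu_a}(\eps)$ added to the diagonal at each $a\in B$, and $\zeta_i$ added at each site $i$. Since $\alpha$ is balanced, taking a factor out of each bulk row of $D_U$ gives
\[
\eps^{-s}h_{U,\mu}(\eps)=\Big(\prod_{a\in B}\prod_{k=0}^{\mu_a}g_{a,k}(\eps)\Big)\det X_{U,\mu}(\eps).
\]
The symmetric matrix $X_U=X_{U,\mu}(0)$ does not depend on $\mu$. It satisfies $X_U\alpha=0$, since row $a\in B$ gives $\alpha_a/\gamma_a-\delta_a=0$ and row $i\in S\setminus U$ gives $-\delta_i=0$. Let $X_U^o$ be $X_U$ without row and column $o$. Then $\det X_U=0$ and
\[
\adj X_U=\alpha_o^{-2}\det X_U^o\cdot\alpha\alpha^{\top}.
\]
(If the kernel has dimension at least two, both sides vanish.)

The derivative of $1/g_{a,\mu_a}$ at $0$ is $\alpha_a^{-2}(\alpha_a\zeta_a-\delta_a\beta_a+\delta_a\mu_a)$. By~\eqref{eq:deltazeta} and the symmetry of $A$,
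\[
\sum_{a\in B}(\alpha_a\zeta_a-\delta_a\beta_a)=\lambda\sum_{a\in B}\alpha_a+\sum_{q\notin B}\delta_q=\lambda\sum_{a\in B}\alpha_a+\delta_r.
\]
Jacobi's formula for the derivative of a determinant now yields
\begin{equation}\label{eq:first}
[\eps^{s+1}]h_{U,\mu}=\gamma^\mu\Big(\prod_{a\in B}\gamma_a\Big)\frac{\det X_U^o}{\alpha_o^2}\Big(\delta_r+\lambda\sum_{a\in B}\alpha_a+\sum_{a\in B}\delta_a\mu_a\Big).
\end{equation}

The last two terms in the bracket cancel when we sum over $\mu$. To see this, note that each linear form $(A\xi)_i$ in~\eqref{eq:P} has derivative $\delta_i=0$ in the direction $\alpha$. Using $\delta_a\gamma_a=\alpha_a$, we get
\[
\sum_\mu w_{U,\mu}\gamma^\mu\sum_{a\in B}\delta_a\mu_a=\sum_{a\in B}\alpha_a\frac{\partial P_U}{\partial\xi_a}(\gamma)=-\lambda\,\alpha^{\top}A\gamma\;P_U(\gamma)=-\lambda\sum_{a\in B}\alpha_a\;P_U(\gamma).
\]
Substituting~\eqref{eq:first} and~\eqref{eq:P} into Definition~\ref{def:R} therefore gives
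\[
R(\alpha,\beta)=\frac{\delta_r}{\alpha_o^2}\prod_{a\in B}\gamma_a\sum_M(-\lambda)^{|M|}\sum_{V(M)\subseteq U\subseteq S}\det X_U^o\prod_{i\in U\setminus V(M)}\big(-\lambda(A\gamma)_i\big).
\]
The inner sum is the determinant of $X^o_{V(M)}$ after adding $-\lambda(A\gamma)_i$ to the diagonal entry of every remaining site $i$. This is the minor of $Y$ in the statement.
\end{proof}

As an example, take $\sigma=1$, no sites, and one bulk position in the same column as the root, with $\alpha=1$ and $\beta=0$. Then $G_N=K_{N+1}$ and $R=1$. For $\lambda=1$, Lemma~\ref{lem:error} recovers R\'enyi's result~\cite{Renyi} that $K_n$ has $(\sqrt e+o(1))n^{n-2}$ forests.

\section{Encoding matchings}\label{sec:encode}

We now choose a template for which the formula of Theorem~\ref{thm:balanced} is hard to evaluate. Write $\Match(H;\nu)=\sum_J\nu^{|J|}$, where $J$ ranges over the matchings of $H$. Fix the constants
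\[
\nu=-\frac{81(1+3\sigma)^2}{64\lambda},\qquad\beta_0=-1-\frac{(5+2\sigma)\lambda}{(1+\sigma)(2+\sigma)}.
\]

\begin{theorem}\label{thm:encode}
Let $H=([n],E)$ be a graph and let $m=4n+3|E|+3$. In polynomial time we can construct a template, a balanced $\alpha\in\{-3,\dots,3\}^B$ and $\beta\in\{0,\beta_0\}^B$ such that
\[
R(\alpha,\beta)=\frac{(-\lambda)^{|E|}}{2(2+\sigma)^{m-2}}\,\Match(H;\nu).
\]
\end{theorem}

\subsection{The construction}

A \emph{gate} $(j,t)$ is a pair of bulk positions $a<\bar a$ in column $j$, with rates $\alpha_a=t$ and $\alpha_{\bar a}=-t$. A \emph{wire} is a block of consecutive positions
\[
a_1\,a_2\cdots a_k\ i\ \bar a_k\cdots\bar a_2\,\bar a_1,
\]
in which $i$ is a site and each pair $a_l,\bar a_l$ is a gate. We list the gates of a wire from the outside in.

\begin{definition}
Let $u\in[n]$ and $4n+3\le c\le m-2$. The wire $W(u,c)$ has its site in column $c$. Its first four gates are
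\[
(4u-2,-1),\quad(4u-3,-1),\quad(4u-1,1),\quad(4u-2,3).
\]
They are followed by the two gates $(j+1,1),(j,1)$ for each $j=4u-1,\dots,c-1$ in increasing order. We say that the site \emph{belongs to} $u$.
\end{definition}

The template is the concatenation of three parts.
\begin{enumerate}
\item The \emph{base} has $m$ bulk positions, in the columns $m,m-1,\dots,1$ in this order. Each has rate $2/(1+\sigma)$. We let $o$ be the first of them.
\item For $k=1,\dots,|E|$, if the $k$-th edge of $H$ is $uu'$, we append the wire $W(u,4n+3k+1)$ and then the wire $W(u',4n+3k)$.
\item The root is the last position, and it lies in column $1$.
\end{enumerate}
We set $\beta_a=\beta_0$ on the base and $\beta_a=0$ on the gates.

The base induces a path. The two sites of an edge of $H$ are adjacent, and a site has no other neighbours in $S\cup\{r\}$. So $G_W[S]$ is a perfect matching whose edges correspond to the edges of $H$.

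\subsection{Analysis of a wire}

To a gate $a,\bar a$ in column $j$ with $\delta_a\neq0$ we associate the linear map
\begin{equation}\label{eq:transvection}
\mathsf T(v)=v+\gamma_a\big(b(v,e_j)-b(e_j,v)\big)e_j=v+\gamma_a(v_{j-1}-v_{j+1})e_j
\end{equation}
on $\mathbb Q^m$, where $v_0=0$. This is a transvection of the kind that appears in the Picard--Lefschetz formula. Its inverse adds $\gamma_a(v_{j+1}-v_{j-1})$ to coordinate $j$. The next lemma says that the maps of a wire carry its site to the vector
\[
\phi_u=e_{4u-3}-e_{4u-1}.
\]

\begin{lemma}\label{lem:wire}
The construction has the following properties.
\begin{enumerate}
\item The vector $\alpha$ is balanced, $\delta_r=2$, and $\gamma_{\bar a}=-\gamma_a$ for every gate.
\item The restriction of $Y$ to the base is the Laplacian of the base path, and $d_i=0$ for every site $i$.
\item If $\mathsf T_1,\dots,\mathsf T_k$ are the maps of the gates of $W(u,c)$, then $\mathsf T_1\cdots\mathsf T_k\,e_c=\pm\frac34\phi_u$.
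\end{enumerate}
\end{lemma}
\begin{proof}
Consider a gate $(j,t)$ with positions $a,\bar a$. Unless $a<p<\bar a$, we have $A_{pa}=A_{p\bar a}$, so the gate contributes nothing to $\delta_p$. If $a<p<\bar a$, it contributes $t$ when $c(p)=j-1$, it contributes $-t$ when $c(p)=j+1$, and it contributes nothing otherwise.

The base contributes $(1+\sigma)\cdot2/(1+\sigma)=2$ to $\delta_p$ for every later position $p$, since all of these have column less than $m$. In particular $\delta_r=2$. A base position $a$ with $\deg(a)$ neighbours on the path has $\delta_a=(\sigma+\deg(a))\alpha_a\neq0$. Thus $1/\gamma_a=\sigma+\deg(a)$, and $Y$ restricts to the Laplacian.

Now fix a wire $W(u,c)$. We pass through its gates from the outside in and maintain a \emph{profile} $\Delta\in\mathbb Z^{m-1}$. Initially all its entries are $2$. Passing a gate $(j,t)$ adds $t$ to $\Delta_{j-1}$ (if $j>1$) and subtracts $t$ from $\Delta_{j+1}$. By the above, both positions of this gate have $\delta=\Delta_j$, and the site has $\delta_i=\Delta_c$ for the final profile.

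We also maintain a vector $v$, initially $\phi_u$, to which we apply the inverse of each map $\mathsf T$ as we pass its gate. The table shows the effect of the first four gates on the columns $4u-3,\dots,4u$. The vector $v$ is zero in all other columns.
\[
\begin{array}{c|c|c|c|c}
\text{gate}&\delta_a&\gamma_a&\Delta\text{ afterwards}&v\text{ afterwards}\\\hline
\text{start}&&&(2,2,2,2)&(1,0,-1,0)\\
(4u-2,-1)&2&-1/2&(1,2,3,2)&(1,1,-1,0)\\
(4u-3,-1)&1&-1&(1,3,3,2)&(0,1,-1,0)\\
(4u-1,1)&3&1/3&(1,4,3,1)&(0,1,-4/3,0)\\
(4u-2,3)&4&3/4&(4,4,0,1)&(0,0,-4/3,0)
\end{array}
\]
So the following invariant holds for $j=4u-1$:
\[
v=\theta e_j\text{ with }\theta=\pm\tfrac43,\qquad\Delta_j=0,\qquad\Delta_{j+1}=1,\qquad\Delta_{j'}=2\ \text{ for }j'\ge j+2.
\]
Suppose that it holds for some $j<c$. The gate $(j+1,1)$ has $\delta_a=\gamma_a=1$. After it we have $\Delta_j=\Delta_{j+1}=\Delta_{j+2}=1$ and $v=\theta(e_j-e_{j+1})$. The gate $(j,1)$ then also has $\delta_a=\gamma_a=1$. After it we have $\Delta_{j+1}=0$ and $v=-\theta e_{j+1}$. Hence the invariant holds for $j+1$.

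We have seen that $\delta_a=\delta_{\bar a}\ne0$ for all gates. The invariant for $j=c$ gives $\delta_i=0$ and $\mathsf T_k^{-1}\cdots\mathsf T_1^{-1}\phi_u=\pm\frac43e_c$. This proves the first and third claims.

It remains to compute $d_i$ for the site $i$ of $W(u,c)$. The base positions in columns $c$ and $c+1$ are inner vertices of the path, so the base contributes $(1+\sigma)/(2+\sigma)$ to $(A\gamma)_i$. Gates of other wires contribute nothing. The wire itself has no gate in column $c+1$ and exactly two gates in column $c-1$, both with $\gamma_a=1$. So it contributes $-2$. Finally, $\zeta_i=\lambda+(1+\sigma)\beta_0+\sigma+1$, where $\sigma=A_{ii}$ and the last term comes from the adjacent site. Altogether,
\[
d_i=(1+\sigma)(\beta_0+1)+\lambda\Big(3-\frac{1+\sigma}{2+\sigma}\Big)=0.\qedhere
\]
\end{proof}

\subsection{Eliminating the bulk}

To keep track of Schur complements we allow each position $p$ to carry an arbitrary vector $v^p\in\mathbb Q^m$. For a sequence $\mathbf v$ of such vectors, let $A(\mathbf v)$ be the symmetric matrix with entries $b(v^p,v^q)$ for $p\ge q$. The choice $v^p=e_{c(p)}$ gives $A$.

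\begin{lemma}\label{lem:schur}
Let $a,i,\bar a$ be consecutive indices of the matrix $\diag(d)-A(\mathbf v)$, with $v^a=v^{\bar a}=e_j$ and $d_a=-d_{\bar a}=1/\gamma_a$. The block on $\{a,\bar a\}$ has determinant $-\gamma_a^{-2}$. Its Schur complement is the matrix of the same form obtained by deleting $a$ and $\bar a$ and replacing $v^i$ by $\mathsf T(v^i)$.
\end{lemma}
\begin{proof}
In this proof write $A=A(\mathbf v)$ and $\gamma=\gamma_a$. The block and its inverse are
\[
\begin{pmatrix}1/\gamma-\sigma&-\sigma\\-\sigma&-1/\gamma-\sigma\end{pmatrix}
\qquad\text{and}\qquad
\gamma\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\sigma\gamma^2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
This gives the determinant. It also shows that taking the Schur complement adds
\[
\gamma\,(A_{pa}A_{qa}-A_{p\bar a}A_{q\bar a})+\sigma\gamma^2(A_{pa}-A_{p\bar a})(A_{qa}-A_{q\bar a})
\]
to each remaining entry $A_{pq}$. For $p\ne i$ we have $A_{pa}=A_{p\bar a}$. Put $\omega=A_{ia}-A_{i\bar a}=b(v^i,e_j)-b(e_j,v^i)$. The added term is then
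\[
\begin{cases}
0&\text{if }p,q\neq i,\\
\gamma\omega A_{pa}&\text{if }p\ne i=q,\\
\gamma\omega\big(b(v^i,e_j)+b(e_j,v^i)\big)+\sigma\gamma^2\omega^2&\text{if }p=q=i.
\end{cases}
\]
By bilinearity, replacing $v^i$ by $v^i+\gamma\omega e_j=\mathsf T(v^i)$ has the same effect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:encode}]
By Lemma~\ref{lem:wire} we may apply Theorem~\ref{thm:balanced}. All minors in that theorem contain the index set $B\setminus\{o\}$. So we delete $o$ from $Y$ and eliminate the remaining bulk positions by Schur complements.

We first eliminate the gates of each wire from the inside out, using Lemma~\ref{lem:schur}. A gate contributes the factor $-\gamma_a^{-2}$, which cancels its factor $\gamma_a\gamma_{\bar a}=-\gamma_a^2$ in Theorem~\ref{thm:balanced}. By Lemma~\ref{lem:wire}, a site $i$ that belongs to $u$ now carries the vector $\theta_i\phi_u$ with $\theta_i=\pm3/4$.

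Next we eliminate the base, which we index by its columns $1,\dots,m-1$. Its block is the Laplacian of a path with the end vertex $m$ deleted. It equals $\nabla^{\top}\nabla$, where $\nabla$ has entries $1$ on the diagonal and $-1$ directly above it. So the block has determinant $1$, and $\nabla^{-\top}$ maps a vector to its sequence of prefix sums. The sites come after the base, so the entries between the site $i$ and the base form the vector $-\theta_i\psi_u$, where
\[
\psi_u=\big(b(\phi_u,e_j)\big)_j=\sigma e_{4u-3}+e_{4u-2}-\sigma e_{4u-1}-e_{4u}.
\]
Its prefix sums are $\nabla^{-\top}\psi_u=\sigma e_{4u-3}+(1+\sigma)e_{4u-2}+e_{4u-1}$. These vectors have disjoint supports for different $u$, and their squared norm is $2+4\sigma$. Moreover $b(\phi_u,\phi_u)=2\sigma$, and $b(\phi_u,\phi_{u'})=0$ for $u\neq u'$. Since $d_i=0$ for all sites, the matrix that remains on $S$ is $-Q$, where
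\[
Q_{ii'}=\begin{cases}(2+6\sigma)\,\theta_i\theta_{i'}&\text{if $i$ and $i'$ belong to the same vertex of }H,\\0&\text{otherwise.}\end{cases}
\]
The remaining prefactor in Theorem~\ref{thm:balanced} is
\[
\frac{\delta_r}{\alpha_o^2}\prod_{a\text{ in the base}}\gamma_a=\frac{(1+\sigma)^2}{2}\cdot\frac1{(1+\sigma)^2(2+\sigma)^{m-2}}=\frac1{2(2+\sigma)^{m-2}}.
\]

A matching $M$ of $G_W[S]$ is determined by the set $J\subseteq E$ of edges whose sites it does not cover. Every $J$ occurs, and $|M|=|E|-|J|$. If two edges of $J$ share a vertex, then $Q[S\setminus V(M)]$ has two proportional rows, and its determinant is zero. If $J$ is a matching of $H$, then this submatrix is diagonal, with $2|J|$ entries equal to $9(1+3\sigma)/8$. The sum in Theorem~\ref{thm:balanced} thus reduces to
\[
\sum_{J\text{ matching of }H}(-\lambda)^{|E|-|J|}\Big(\frac{9(1+3\sigma)}8\Big)^{2|J|}=(-\lambda)^{|E|}\Match(H;\nu).\qedhere
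\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case~1 follows by applying Kirchhoff's theorem to each component. For Case~2, take $\sigma=1$ for unit interval graphs and $\sigma=0$ for bipartite permutation graphs. By Lemma~\ref{lem:classes}, an oracle for $T(G;x,1)$ on $\mathcal C$ computes $Z$ on graphs of words. The prefactor in Theorem~\ref{thm:encode} is nonzero and its inverse has absolute value at most $2^{O(m)}$. So Theorems~\ref{thm:oracle} and~\ref{thm:encode} let us approximate $\Match(H;\nu)$ for every graph $H$ in polynomial time.

We reduce from counting perfect matchings, which is \#P-hard by Valiant's theorem~\cite{Valiant}. Let $H$ have an even number $n$ of vertices. Let $H_k$ be obtained by attaching $k$ new leaves to every vertex of $H$. Then
\[
\Match(H_k;\nu)=\sum_{J\text{ matching of }H}\nu^{|J|}(1+k\nu)^{n-2|J|}.
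\]
This is a polynomial of degree $n$ in $k$. Its value at $k=-1/\nu$ is $\nu^{n/2}$ times the number of perfect matchings of $H$. We approximate it at $k=0,\dots,n$ and apply Lemma~\ref{lem:interp}. Since $\nu$ is a nonzero constant, polynomially many bits of precision give the number of perfect matchings with error less than $1/2$. Rounding gives it exactly.

Finally, counting forests is the case $x=2$, and this problem belongs to \#P.
\end{proof}

\section{Conclusion}

We showed that on unit interval graphs and on bipartite permutation graphs, the line $y=1$ of the Tutte polynomial has the same hard points as on general graphs. In particular, counting forests is \#P-complete on both classes. We mention three directions that our proof does not cover.

First, Lemma~\ref{lem:liuchow} is specific to forests, so the argument says nothing about points with $y\neq1$. The line $y=0$ is easy on unit interval graphs because they are chordal, and one may ask for its complexity on bipartite permutation graphs.

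Second, the method of Section~\ref{sec:signed} needs an asymptotic expansion with effective error bounds, whose normalized coefficients are rational in suitable parameters. Other counting problems on blown-up graphs may have such expansions. Counting Hamiltonian cycles in unit interval graphs is a natural candidate.

Third, our reduction makes many queries and uses the answers to exponential precision. High precision is to be expected, since the number of forests has a fully polynomial randomized approximation scheme~\cite{ALOV}. We do not know whether a single query suffices.

\end{document}
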